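\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\F{{\bf F}}
\def\H{{\cal H}}
\def\T{{\cal T}}
\def\S{{\cal S}}
\def\Sg{\Sigma}
\def\hi{\hat{i}}
\def\ep{\epsilon}
\def\hb{\hfill\vrule height0.18cm width0.14cm\medskip}
\newcommand{\st}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\newcommand{\pf}[1]{\noindent{\bf #1}}
\numberwithin{equation}{section}

\title{Non-hyperbolicity and ellipticity of closed characteristics on compact star-shaped hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $\Sg\subset\R^{2n}$, $n\ge2$, be a compact star-shaped hypersurface with finitely many closed characteristics. We prove that at least one of them is non-hyperbolic, and that at least two are when $\Sg$ is non-degenerate. No convexity, pinching, symmetry or index condition is assumed. The proof uses Smith theory and equivariant Morse theory modulo large primes. We also extend the ellipticity theorem of Duan and Liu for pinched hypersurfaces from $\R^4$ to every dimension. For pinched hypersurfaces and for smooth dynamically convex ones we obtain $n-1$ closed characteristics with irrational mean indices, which is optimal for $n\ge3$.}
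\end{abstract}

\section{Introduction and main results}

Let $n\ge2$. We write $\H_{st}(2n)$ for the class of compact $C^3$ hypersurfaces in $\R^{2n}$ that are strictly star-shaped about the origin. A closed characteristic on $\Sg\in\H_{st}(2n)$ is a pair $(\tau,y)$, with $\tau>0$ and $y:\R\to\Sg$, solving
\begin{equation}
\dot y=JN_\Sg(y),\qquad y(\tau)=y(0).
\end{equation}
Here $J$ is the standard symplectic matrix and $N_\Sg(y)$ is the outward normal with $N_\Sg(y)\cdot y=1$. Its action is $A(y)=\frac12\int_0^\tau Jy\cdot\dot y\,dt=\tau/2$. Let $\T(\Sg)$ be the set of prime closed characteristics, taken up to time translation, and let $y^m$ be the $m$-th iterate of $y\in\T(\Sg)$.

Two Floquet multipliers of $y$ always equal $1$, and we call the other $2n-2$ transverse. We say that $y$ is {\it elliptic} if all transverse multipliers lie on the unit circle, and {\it hyperbolic} if none does. The hypersurface is {\it non-degenerate} if no transverse multiplier of any $y\in\T(\Sg)$ is a root of unity. We denote the Maslov-type index of $y^m$ by $i(y,m)$ and the mean index of $y$ by $\hi(y)$, and put
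$$\mu(y^m)=i(y,m)+1,\qquad \rho(y)=\hi(y)/A(y).$$
In the non-degenerate case $\mu$ is the Conley--Zehnder index. We call $\Sg$ {\it dynamically convex} if $i(y,m)\ge n$ for all $y$ and $m$. Finally, $R$ is the maximum of $|y|$ on $\Sg$, and $d$ is the least distance from the origin to a tangent hyperplane of $\Sg$.

The stability problem asks what the assumption $^\#\T(\Sg)<+\infty$ implies about the multipliers. Duan and Liu \cite[Theorem 1.1]{DuL} proved that both closed characteristics are elliptic if $n=2$, $^\#\T(\Sg)=2$ and $R^2<2d^2$. For smooth $\Sg\subset\R^4$, Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL} later removed the pinching.

For $n\ge3$, the general results known to us all need convexity or a condition on the indices. Extending the work of Long--Zhu \cite{LoZ} and Hu--Ou \cite{HuO}, Duan and Liu \cite[Theorem 1.4]{DuL} showed that a dynamically convex $\Sg$ with $^\#\T(\Sg)<+\infty$ has two elliptic closed characteristics, and $[n/2]$ with irrational mean indices. Wang \cite{Wan} raised the last number to $[(n+1)/2]$. In the same setting, with $\Sg$ smooth, \c Cineli, Ginzburg and G\"urel obtained $n$ closed characteristics \cite{CGG1}, and two irrationally elliptic ones \cite{CGG3} (see also \cite{LLW}).

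Without dynamical convexity, even one non-hyperbolic closed characteristic was available only under extra hypotheses. Viterbo \cite{Vit} obtained it for $n=2$. Liu and Long \cite{LiL} obtained it when all mean indices exceed $2$ ($n$ odd) or $1$ ($n$ even). Duan, Liu, Long and Wang \cite{DLLW} found more of them on non-degenerate hypersurfaces whose iterates avoid certain indices. Our main result needs no such hypothesis.

\st{Theorem 1.1.}{Let $\Sg\in\H_{st}(2n)$ and $^\#\T(\Sg)<+\infty$.

(i) Some closed characteristic on $\Sg$ is non-hyperbolic.

(ii) If $\Sg$ is non-degenerate, then there are two distinct non-hyperbolic $y_1,y_2\in\T(\Sg)$ with $\rho(y_1)=\rho(y_2)$. Each has a Floquet multiplier $e^{2\pi\sqrt{-1}\theta}$ with $\theta$ irrational.}

In $\R^4$ a non-hyperbolic closed characteristic is elliptic, so (ii) is an unpinched counterpart of \cite[Theorem 1.1]{DuL} in all dimensions. The next theorem allows degeneracy and gives ellipticity. Its case $n=2$ contains \cite[Theorem 1.1]{DuL}.

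\st{Theorem 1.2.}{Let $\Sg\in\H_{st}(2n)$ satisfy $^\#\T(\Sg)<+\infty$ and $R^2<\frac{n}{n-1}d^2$. Then $\T(\Sg)$ contains $n$ elements whose mean indices have pairwise irrational ratios. At least two of them are elliptic, and at least $n-1$ of them have irrational mean indices.}

The same arithmetic, applied to the results of \cite{CGG1}, improves the bounds $[n/2]$ and $[(n+1)/2]$ above. This is a short deduction from that paper.

\st{Theorem 1.3.}{Let $\Sg\in\H_{st}(2n)$ be smooth and dynamically convex, with $^\#\T(\Sg)<+\infty$. Then $\T(\Sg)$ contains $n$ elements whose mean indices have pairwise irrational ratios. At least $n-1$ of them have irrational mean indices.}

\noindent{\bf Remark 1.4.} For $n\ge3$ the number $n-1$ is optimal in both theorems. Take distinct integers $a_1=0,a_2,\dots,a_n$ with sum zero and a small irrational $\delta$, and put $\omega_j=1+a_j\delta$. The ellipsoid $\sum\omega_j|z_j|^2=1$ is convex and pinched. It has exactly $n$ prime closed characteristics, with mean indices $2n/\omega_j$, and the first of these is rational.

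\medskip

To describe the proof of Theorem 1.1, let $\Sg$ be non-degenerate. An iterate $y^m$ is {\it good} if $\mu(y^m)-\mu(y)$ is even, and {\it bad} otherwise. Let $M_j^\rho$ be the number of good iterates $y^m$ with $\mu(y^m)=j$ and $\rho(y)=\rho$. The first step shows that these Morse-type numbers are periodic.

\st{Theorem 1.5.}{Let $\Sg\in\H_{st}(2n)$ be non-degenerate with $^\#\T(\Sg)<+\infty$. Then all mean indices are positive, and $M^\rho_j=M^\rho_{j+2}$ for every $\rho$ and every $j\ge n$.}

The second step rules out the case in which the indices of all good iterates grow linearly. The Morse inequalities with rational coefficients do not suffice for this. In $\R^6$, for example, they allow three hyperbolic closed characteristics with index sequences $m$, $2m$ and $2m$. We work modulo a large prime $p$ instead. Every good iterate of index $p$ is then $p$-fold, and we show that it has zero boundary. One Morse inequality thus becomes an equality, which fails for $n\ge2$.

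\medskip

\noindent{\bf Remark 1.6.} The idea of combining the Smith inequality with a uniform vanishing property, to get long action intervals on which the homology has constant dimension, comes from \cite{CGG1}, following Shelukhin \cite{She}. What we add in Section 3.1 is the use of the equality case of that inequality. For smooth $\Sg$, negative mean indices were already excluded in \cite[Theorem B]{CGG2}. The index recurrence we use goes back to \cite{LoZ}. Section 3.2 is related in spirit to divisibility arguments and equivariant Morse theory for closed geodesics \cite{Kli,Hin}.

\medskip

\noindent{\bf Remark 1.7.} One expects a non-degenerate $\Sg$ with $^\#\T(\Sg)<+\infty$ to have exactly $n$ prime closed characteristics, all elliptic. We do not prove this; see \cite{CGG3,FaZ} for progress under index conditions. Nor do we remove non-degeneracy from Theorem 1.1(ii). Doing so would give two closed characteristics on every star-shaped hypersurface.

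\medskip

Section 2 sets up a finite-dimensional variational structure. Section 3 carries out the two steps just described, and Section 4 proves Theorems 1.1--1.3. The known results we rely on are stated in Section 5, an appendix.

We write $\N=\{1,2,\dots\}$ and $S^1=\R/\Z$, and $\Z_m\subset S^1$ is the subgroup of order $m$. The integer and fractional parts of $a$ are $[a]$ and $\{a\}$, and $\|\cdot\|$ is the $L^2$ norm. Homology and cohomology have coefficients in the field $\F_p$, where $p$ is an odd prime. For a group $G$, the symbols $H^G_*$ and $H_G^*$ denote Borel equivariant homology and cohomology.

\section{A variational structure for closed characteristics}

In Sections 2 and 3, $\Sg$ is non-degenerate and $^\#\T(\Sg)<+\infty$. Let
$$\S=\{mA(y)\mid y\in\T(\Sg),\ m\in\N\}.$$
This is a discrete set, closed under multiplication by positive integers.

Let $H:\R^{2n}\to\R$ be positively homogeneous of degree two and equal to $1$ on $\Sg$. Then $R^{-2}|x|^2\le H(x)\le d^{-2}|x|^2$, and $H'$ has a Lipschitz constant $\Lambda$. For a continuous $g:S^1\to[0,\infty)$ and $x\in W^{1/2,2}(S^1,\R^{2n})$, set
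$$\Phi_g(x)=Q(x)-\int_0^1g(s)H(x(s))\,ds,\qquad Q(x)=-\frac12\int_0^1J\dot x\cdot x\,ds.$$
If $x=\sum e^{2\pi ksJ}x_k$, then $Q(x)=\pi\sum k|x_k|^2$. The critical points of $\Phi_g$ are the $1$-periodic solutions of $\dot x=g(s)JH'(x)$. If $\int g>0$, a change of time shows that a nonzero solution exists exactly when $\int g\in\S$.

Let $E_N$ be the span of the Fourier modes with $|k|\le N$, and let $S_N$ be its $L^2$ unit sphere. Put $d_N=n(2N+1)=\frac12\dim E_N$. If $\Lambda\max g<2\pi(N+1)$, then $\Phi_g$ is strongly convex in the modes $w^+$ with $k>N$ and strongly concave in the modes $w^-$ with $k<-N$. The saddle point reduction (\cite{AmZ}, \cite[Chapter 4]{Lon}) gives the function
\begin{equation}\label{red}
a_g(v)=\min_{w^+}\max_{w^-}\Phi_g(v+w^++w^-),\qquad v\in E_N,
\end{equation}
the value being attained at a unique saddle point $w_g(v)$. The function $a_g$ is $C^1$ and positively homogeneous of degree two. Its critical points correspond to those of $\Phi_g$. Its restriction to $S_N$ depends continuously on $g$ in the $C^1$ topology, and $g\le g'$ implies $a_g\ge a_{g'}$. Put
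$$Y(g)=\{v\in S_N\mid a_g(v)\le0\}.$$
By homogeneity, $0$ is a regular value of $a_g|_{S_N}$ when $\int g$ is positive and not in $\S$.

For $g\equiv t$ we write $a_t$ and $Y_t=Y^N_t$. These are $S^1$-invariant. We call $(N,t)$ {\it admissible} if
$$t>0,\qquad t\notin\S,\qquad 3\Lambda t<2\pi(N+1).$$
Then $Y_t^N$ is a compact $C^1$ manifold with boundary, and we define
$$X_j(N,t)=\widetilde H_{j+d_N-1}(Y^N_t).$$

\st{Lemma 2.1.}{Let $(N,t)$ be admissible.

(i) For $m\in\N$ the pair $([N/m],t/m)$ is admissible, and the fixed set of $\Z_m$ in $Y_t^N$ is identified with $Y^{[N/m]}_{t/m}$. The identification commutes with inclusions.

(ii) For small $\ep>0$, the set $Y_\ep^N$ is $S^1$-homotopy equivalent to the unit sphere of the subspace $E_N^{\le0}$ of modes $-N\le k\le0$. This subspace has dimension $d_N+n$.

(iii) Let $0<t'<t$ with $t'\notin\S$. If $[t',t]\cap\S=\emptyset$, then $Y_{t'}\subset Y_t$ is an $S^1$-homotopy equivalence. If $[t',t]\cap\S=\{t_*\}$, then up to $S^1$-homotopy $Y_t$ is obtained from $Y_{t'}$ by attaching disjoint disc bundles
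$$S^1\times_{\Z_m}D(V),\qquad \dim V=d_N-1+\mu(y^m),$$
one for each iterate $y^m$ of action $t_*$. Such a bundle is orientable if and only if $y^m$ is good.}

\pf{Proof.} (i) Admissibility follows from $(N+1)/m\le[N/m]+1$ and $m\S\subset\S$. If $v$ is fixed by $\Z_m$, so is $w_t(v)$, by uniqueness. The claim now follows from $\Phi_t(x(m\,\cdot))=m\Phi_{t/m}(x)$.

(ii) For $0<c<\pi$, the set $Z_c=\{v\in S_N\mid Q(v)\le c\}$ deformation retracts equivariantly onto the unit sphere of $E_N^{\le0}$. For small $\ep$ and $\ep'=\ep d^2/R^2$ we have
$$Y_{\ep'}\subset Z_{\ep/R^2}\subset Y_\ep\subset Z_{\ep/d^2}.$$
Both composites of two consecutive inclusions are equivalences. Hence each inclusion is one.

(iii) We have $\partial_ta_t(v)=-\int H(v+w_t(v))\,ds<0$ on $S_N$. So the equation $a_{f(v)}(v)=0$ defines an invariant $C^1$ function $f$ on the region between $\partial Y_{t'}$ and $\partial Y_t$. Its critical orbits are circles $S^1/\Z_m$, one for each $y^m$ with action in $(t',t)$. Near such a circle $f$ is $C^2$, and its Hessian there is a positive multiple of that of $a_{t_*}|_{S_N}$.

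By \cite[Theorem 6.1.1]{Lon}, the Hessian of $a_{t_*}$ has index $d_N+i(y,m)$ and nullity $2$. Its kernel is spanned by the radial direction and the direction of the circle. So the critical circles of $f$ are non-degenerate, and equivariant Morse theory \cite{Cha,Was} gives the attachments.

A generator of $\Z_m$ acts on $V$ with determinant $(-1)^{\dim V-\dim V^{\Z_m}}$. By (i), $\dim V^{\Z_m}=d_{[N/m]}-1+\mu(y)$. Since $d_N-d_{[N/m]}$ is even, the last assertion follows. \hb

With degrees shifted by $d_N-1$, a good iterate therefore contributes one generator to $H_*(Y_t,Y_{t'})$ in each of the degrees $\mu(y^m)$ and $\mu(y^m)+1$. A bad iterate contributes nothing, since $p$ is odd.

The next result is the analogue of the uniform vanishing of filtered symplectic homology used in \cite{CGG1}.

\st{Proposition 2.2.}{There is $C>0$, depending only on $\Sg$, with the following property. If $(N,t')$ and $(N,t)$ are admissible and $t-t'\ge C$, then the map $X_*(N,t')\to X_*(N,t)$ is zero.}

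\pf{Proof.} Let $I=[5/8,7/8]$. Choose smooth $\beta_0,\beta_1:S^1\to[0,3]$ of integral one, supported in $(0,1/2)$ and $(1/2,1)$ respectively, with $\beta_1\ge1$ on $I$. Choose a smooth loop $\xi$ supported in $I$ with $Q(\xi)=1$, and let $C=R^2\|\dot\xi\|^2/2$. For $0\le r\le1$ put
$$g_0^r=t'(1-r+r\beta_0),\qquad g_1^r=g_0^r+(t-t')(1-r+r\beta_1).$$
Then $0\le g^r_0\le g^r_1\le3t$, and the two integrals are $t'$ and $t$.

The vanishing of the map $\widetilde H_*(Y(g^r_0))\to\widetilde H_*(Y(g^r_1))$ does not depend on $r$. Indeed, write $a^r$ for either of the functions $a_{g^r_i}|_{S_N}$, and fix $r_0$. There is $\delta>0$ such that, for $r$ near $r_0$, the function $a^r$ has no critical value in $[-2\delta,2\delta]$ and
$$\{a^{r_0}\le-\delta\}\subset\{a^r\le0\}\subset\{a^{r_0}\le\delta\}\subset\{a^r\le2\delta\}.$$
As in Lemma 2.1(ii), these inclusions are homotopy equivalences. So the map is locally constant in $r$ up to isomorphism. We may therefore take $r=1$, and we write $g_i=g_i^1$.

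For any loop $x$ and any $\lambda\ge0$, put $x'=x+\lambda\xi$. Then
$$Q(x')=Q(x)-\lambda\int_IJ\dot\xi\cdot x'\,ds-\lambda^2\le Q(x)-\frac{\lambda^2}2+\frac{\|\dot\xi\|^2}{2}\int_I|x'|^2ds.$$
The last term is at most $(t-t')\int\beta_1H(x')\,ds$, and $x'=x$ on the support of $\beta_0$. Hence $\Phi_{g_1}(x+\lambda\xi)\le\Phi_{g_0}(x)-\lambda^2/2$. Let $\xi_N$ be the projection of $\xi$ to $E_N$. Translating $w^\pm$ in (\ref{red}) gives
$$a_{g_1}(v+\lambda\xi_N)\le a_{g_0}(v)-\lambda^2/2,\qquad v\in E_N.$$
For $v\in Y(g_0)$ and $0<\lambda\le1$, it follows that $a_{g_1}((1-\lambda)v+\lambda\xi_N)<0$. In particular this vector is nonzero. Projecting it to $S_N$ contracts $Y(g_0)$ to a point inside $Y(g_1)$. \hb

\st{Corollary 2.3.}{There are constants $B$ and $C_1\ge n$, depending only on $\Sg$, such that the following holds for every odd prime $p$ and every admissible $(N,t)$.

(i) $\dim X_*(N,t)\le B$.

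(ii) If $t>C+1$ and $X_j(N,t)\ne0$, then $|j-\rho(y)t|\le C_1$ for some $y\in\T(\Sg)$.}

\pf{Proof.} If $t>C+1$, choose $t'\in(t-C-1,t-C)\setminus\S$. By Proposition 2.2, $\widetilde H_*(Y_t)$ injects into $H_*(Y_t,Y_{t'})$. The number of iterates with action in $(t',t)$ is bounded independently of $t$. By (\ref{mean}), each satisfies $|\mu(y^m)-\rho(y)t|\le n-1+(C+1)|\rho(y)|$. Lemma 2.1(iii) now gives both claims. For $t\le C+1$, (i) follows from Lemma 2.1(ii) and (iii). \hb

\section{Smith theory and the Morse-type numbers}

\subsection{Periodicity of the Morse-type numbers}

For fixed $p$ and $N$, write $b_j(t)=\dim X_j(N,t)$ and $P_t(z)=\sum_jb_j(t)z^j$.

\st{Proposition 3.1.}{Given $L>0$ and $t_0>0$, there are an odd prime $p$ and admissible pairs $(N,t_1)$, $(N,t_2)$ with $t_1>t_0$ and $L\le t_2-t_1\le L+1$, such that
\begin{equation}\label{perf}
P_{t_1}(z)-P_{t_2}(z)=(1-z^2)\sum_{y^m\ {\rm good},\ t_1<mA(y)<t_2}z^{\mu(y^m)-1}.
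\end{equation}}

\pf{Proof.} Let $q={}^\#\T(\Sg)$ and $A_0=\min\S$. Choose an odd prime $p$ with $pA_0>(2q+1)(L+2)$, and put $G=\Z_p$.

{\bf Step 1.} {\it Choice of the interval.} By Corollary 2.3, $\dim X_*(N,t)$ has a maximum $D$ over all admissible pairs. It is attained for some $N_0$ and all $t$ in an open interval $I_0$.

Put $N_k=p^k(N_0+1)-1$, so that $[N_k/p]=N_{k-1}$. For $t\in p^kI_0\setminus\S$, all the pairs $(N_i,t/p^{k-i})$ with $0\le i\le k$ are admissible. Lemma 2.1(i) and Theorem 5.2(i) give
$$D=\dim X_*(N_0,t/p^k)\le\dots\le\dim X_*(N_{k-1},t/p)\le\dim X_*(N_k,t)\le D.$$
So, for $k\ge1$, the Smith inequality for the $G$-space $Y^{N_k}_t$ is an equality.

Take $k\ge1$ so large that $p^kI_0$ lies beyond $t_0$ and is longer than $pA_0$, and put $N=N_k$. An interval of length $pA_0$ contains at most $2q$ points of $p\S$. We can therefore choose $t_1,t_2\in p^kI_0\setminus\S$ with $L\le t_2-t_1\le L+1$ and $[t_1,t_2]\cap p\S=\emptyset$.

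{\bf Step 2.} {\it The identity.} Let $t'<t$ be points of $[t_1,t_2]\setminus\S$ that enclose one point of $\S$. Since $[t'/p,t/p]$ misses $\S$, the inclusion $Y_{t'}^G\subset Y_t^G$ is a homotopy equivalence. By Theorem 5.2(ii), the restriction
$$H_G^*(Y_t)\to H_G^*(Y_t^G)\cong H^*_G(Y_{t'}^G)$$
is injective. It factors through $H_G^*(Y_{t'})$, so we obtain short exact sequences
\begin{equation}\label{ses}
0\to H_G^*(Y_t)\to H_G^*(Y_{t'})\to H_G^{*+1}(Y_t,Y_{t'})\to0.
\end{equation}

If $y^m$ has action in $(t',t)$, then $p\nmid m$. So $G$ acts freely on its critical circle, and the quotient is a circle. Since $p$ is odd, the disc bundle over the quotient is orientable exactly when $y^m$ is good. Hence $H_G^*(Y_t,Y_{t'})$ has Poincar\'e polynomial $(1+z)\sum z^{d_N-1+\mu(y^m)}$, summed over the good iterates with action in $(t',t)$.

By Theorem 5.2(ii), $H_G^*(Y_t)$ has Poincar\'e series $(1+z^{d_N-1}P_t(z))/(1-z)$, and likewise for $t'$. Thus (\ref{ses}) gives
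$$P_{t'}(z)-P_t(z)=(1-z^2)\sum z^{\mu(y^m)-1}.$$
Adding these identities over the points of $\S\cap(t_1,t_2)$ proves (\ref{perf}). \hb

\pf{Proof of Theorem 1.5.} Fix a value $\rho$ taken by $\rho(y)$.

{\bf Step 1.} {\it Separation of the ratios.} For each value $\rho'$ of $\rho(y)$, consider the exponents within distance $C_1$ of $\{\rho't\mid t_1\le t\le t_2\}$. Given $L$, these sets are disjoint for different $\rho'$ once $t_0>C+1$ is large enough. By Corollary 2.3(ii) and (\ref{mean}), identity (\ref{perf}) then splits into one identity for each ratio.

Put $b^\rho_j(t)=b_j(t)$ if $|j-\rho t|\le C_1$, and $b^\rho_j(t)=0$ otherwise. Let $c_j$ count the good iterates of ratio $\rho$ and index $j$ with action in $(t_1,t_2)$. The identity for $\rho$ reads
\begin{equation}\label{diff}
c_{j+1}-c_{j-1}=b^\rho_j(t_1)-b^\rho_j(t_2).
\end{equation}
Equivalently,
\begin{equation}\label{sum}
c_{j+1}=\sum_{l\ge0}\big(b^\rho_{j-2l}(t_1)-b^\rho_{j-2l}(t_2)\big).
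\end{equation}
Odd iterates are good, so $\sum_jc_j\to\infty$ as $L\to\infty$.

{\bf Step 2.} {\it $\rho>0$.} If $\rho=0$, then $c_j=0$ for $|j|\ge n$, and $c_j\le B$ by (\ref{sum}). This is impossible for large $L$.

If $\rho<0$ and $|\rho|L>2C_1$, the support of $b_*^\rho(t_2)$ lies strictly below that of $b_*^\rho(t_1)$. Since $c_j\ge0$, (\ref{sum}) forces $b_*^\rho(t_2)=0$. Since $c_j=0$ for large $j$, it then forces $b_*^\rho(t_1)=0$. So all $c_j$ vanish, which is again impossible for large $L$. Thus all mean indices are positive.

{\bf Step 3.} {\it Periodicity on long intervals.} Let $\rho t_1+C_1<j<\rho t_2-C_1$. By (\ref{mean}), every iterate of ratio $\rho$ and index $j\pm1$ has action in $(t_1,t_2)$. So (\ref{diff}) gives $M^\rho_{j-1}=M^\rho_{j+1}$. This equality therefore holds on arbitrarily long intervals of $j$, located arbitrarily far out.

{\bf Step 4.} {\it Recurrence.} Fix $j\ge n$. Choose $l_0\in\N$ with $l_0\hi(y)>j+n+2$ for all $y$. For $\ep>0$, consider the even $h\in\N$ for which all the numbers
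$$\frac{h}{2\hi(y)},\qquad \frac{h\,\theta_a(y)}{\hi(y)}$$
are within $\ep$ of integers, where $\theta_a(y)$ are the angles in (\ref{iter}). These $h$ are the return times of a torus translation to a neighbourhood of the identity. Hence they form an infinite set with bounded gaps.

For such a large $h$, let $k_y$ be the even integer nearest to $h/\hi(y)$. Then $|k_y\hi(y)-h|<2\ep\,\hi(y)$, and each $k_y\theta_a(y)$ is within $3\ep$ of an integer. The angles are irrational and the indices are integers. So for small $\ep$, (\ref{iter}) yields
$$|k_y\hi(y)-h|<1,\qquad \mu(y^{k_y+l})=h+\mu(y^l)\quad(1\le l\le l_0).$$
Since $k_y$ is even, $y^{k_y+l}$ is good exactly when $y^l$ is. By (\ref{mean}), we have $\mu(y^m)\le h+n-1$ for $m\le k_y$. For $l>l_0$ we have $\mu(y^l)>j+2$ and $\mu(y^{k_y+l})>h+j+2$. Therefore
$$M^\rho_{h+j}=M_j^\rho,\qquad M^\rho_{h+j+2}=M^\rho_{j+2}.$$
The gaps between the values of $h$ are bounded, so by Step 3 we can choose $h$ with $M^\rho_{h+j}=M^\rho_{h+j+2}$. \hb

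\subsection{The case of linear index growth}

\st{Definition 3.2.}{We call $y\in\T(\Sg)$ linear if $\mu(y^m)=m\hi(y)$ for every good iterate $y^m$.}

By (\ref{iter}), every hyperbolic $y$ is linear. If $y$ is linear, then $\hi(y)=\mu(y)$ is an integer, and it is positive by Theorem 1.5.

\st{Proposition 3.3.}{Some $y\in\T(\Sg)$ is not linear.}

\pf{Proof.} Suppose that all are linear. Let $M_j=\sum_\rho M^\rho_j$ and $K_0=2\prod_y\hi(y)$. By Dirichlet's theorem there are infinitely many primes $p>n+2$ with $p\equiv1\pmod{K_0}$. Fix one, and put $G=\Z_p$. Since $1\le\hi(y)<p$ for all $y$, we have two facts:
\begin{itemize}
\item a good iterate $y^m$ of index less than $p$ has $m<p$;
\item a good iterate of index $p$ has the form $y^p$ with $\mu(y)=1$.
\end{itemize}

Choose an admissible $(N,T)$ such that $T$ exceeds the actions of all these iterates and $X_j(N,T)=0$ for $j\le p+1$. This is possible by Corollary 2.3(ii), because all $\rho(y)$ are positive. Let $\ep<\min\S$ be as in Lemma 2.1(ii), and put
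$${\cal E}_j(t',t)=H^{S^1}_{j+d_N-1}(Y_t,Y_{t'}).$$

{\bf Step 1.} {\it The global groups.} Let $D_N$ be the unit ball of $E_N$. By the choice of $T$, the groups $H_k(D_N,Y_T)$ vanish for $k\le p+d_N+1$. By the Serre spectral sequence, so do the groups $H_k^{S^1}(D_N,Y_T)$. Hence for $j\le p$, Lemma 2.1(ii) and the Thom isomorphism give
\begin{equation}\label{glob}
{\cal E}_j(\ep,T)\cong H^{S^1}_{j+d_N-1}(D_N,Y_\ep)\cong H_{j-n-1}(BS^1).
\end{equation}

{\bf Step 2.} {\it The local groups.} Let $t'<t$ be points of $[\ep,T]\setminus\S$ that enclose one point of $\S$. By Lemma 2.1(iii), ${\cal E}_*(t',t)$ is a direct sum over the iterates of that action. The summand of $y^m$ is $H_{*-\mu(y^m)}(B\Z_m)$, with coefficients twisted by the orientation character of $V$.

This summand is zero if $y^m$ is bad. If $y^m$ is good and $p\nmid m$, it is $\F_p$, concentrated in degree $\mu(y^m)$. So for $j\le p-1$, the dimensions of the groups ${\cal E}_j(t',t)$ add up to $M_j$ over all critical levels. Moreover, ${\cal E}_p(t',t)$ is spanned by the lowest classes of iterates $y^p$ with $\mu(y)=1$.

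{\bf Step 3.} {\it The boundary map ${\cal E}_p(t',t)\to{\cal E}_{p-1}(\ep,t')$ is zero.} Fix such an iterate $y^p$. The group $G$ acts trivially on its critical circle. Up to a shift of degree, its summands in $H_*^G(Y_t,Y_{t'})$ and $H_*^{S^1}(Y_t,Y_{t'})$ are $H_*(S^1\times BG)$ and $H_*(BG)$. The natural map from the first to the second is onto in the lowest degree. It therefore suffices to show that
$$\partial^G:H^G_*(Y_t,Y_{t'})\to H^G_{*-1}(Y_{t'},Y_\ep)$$
vanishes on the summand of $y^p$.

Cap product with a generator of $H^2(BG)$ commutes with $\partial^G$, and it maps $H_{k+2}(S^1\times BG)$ onto $H_k(S^1\times BG)$. So it is enough to prove the vanishing in all high degrees. In those degrees, Theorem 5.2(iii) lets us replace each space by its fixed set. On the fixed sets, $\partial^G$ is the tensor product of the identity of $H_*(BG)$ with the ordinary boundary map
$$\partial:H_*(Y^{N'}_{t/p},Y^{N'}_{t'/p})\to H_{*-1}(Y^{N'}_{t'/p},Y^{N'}_{\ep/p}),\qquad N'=[N/p].$$
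The summand of $y^p$ corresponds to that of the prime closed characteristic $y$.

Shift degrees by $d_{N'}-1$. The disc bundle of $y$ is $S^1\times D(V)$, with $S^1$ acting freely on the first factor. Its summand is thus spanned by a class $\alpha$ of degree $\mu(y)=1$ and by $\sigma\alpha$, where $\sigma$ is the degree one operation of sweeping a cycle by the circle action.

The class $\partial\alpha$ has degree $0$. All good iterates have positive index, so the target of $\partial$ is zero in that degree by Lemma 2.1(iii). Hence $\partial\alpha=0$, and $\partial\sigma\alpha=\pm\sigma\partial\alpha=0$. This proves Step 3.

{\bf Step 4.} {\it The contradiction.} By Step 3, at every critical level the sequence
$$0\to{\cal E}_{p-1}(\ep,t')\to{\cal E}_{p-1}(\ep,t)\to{\cal E}_{p-1}(t',t)\to{\cal E}_{p-2}(\ep,t')\to\cdots$$
is exact. Take alternating sums of dimensions and add over the critical levels. With (\ref{glob}) we get
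\begin{equation}\label{eq}
\sum_{j\le p-1}(-1)^jM_j=\sum_{j\le p-1}(-1)^j\dim{\cal E}_j(\ep,T)=(-1)^{n+1}\Big(\frac{p-1}2-\Big[\frac n2\Big]\Big).
\end{equation}

On the other hand, $2\hi(y)$ divides $p-1$. So the number of good iterates of $y$ with index at most $p-1$ is $(p-1)/\hi(y)$ if $y^2$ is good, and $(p-1)/(2\hi(y))$ otherwise. Their indices all have the parity of $\mu(y)$. The left side of (\ref{eq}) is therefore $(p-1)\chi$, with $\chi$ independent of $p$.

Using (\ref{eq}) for two different primes gives $[n/2]=0$. This contradicts $n\ge2$. \hb

\section{Proofs of Theorems 1.1--1.3}

We first show that the oscillation of one index sequence must be compensated by another. A related comparison of index sequences is made in \cite{CGG3} under dynamical convexity.

\st{Lemma 4.1.}{Let $\Sg$ be non-degenerate with $^\#\T(\Sg)<+\infty$. If $y\in\T(\Sg)$ is not linear, then there is another non-linear $y'\in\T(\Sg)$ with $\rho(y')=\rho(y)$.}

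\pf{Proof.} Suppose not, and let $M_j(y)$ be the number of good iterates of $y$ with index $j$. The corresponding numbers for a linear closed characteristic are periodic in $j\ge1$. By Theorem 1.5, $M_j(y)$ is then periodic for $j\ge n$, with some period $K_1$. Its average is $1/\hi(y)$ or $1/(2\hi(y))$, so $\hi=\hi(y)$ is rational.

{\bf Step 1.} {\it A function on a torus.} Let $\theta=(\theta_1,\dots,\theta_r)\in(\R/\Z)^r$ be the vector of angles of $y$ in (\ref{iter}). Then
$$\mu(y^m)=m\hi+\psi(m\theta),\qquad \psi(\varphi)=\sum_{a=1}^r(1-2\{\varphi_a\}).$$
Since $y$ is not linear, some good iterate $y^{m_0}$ has $\psi(m_0\theta)\ne0$.

Let $\Gamma$ be the identity component of the closure of $\Z\theta$, and let $\Omega=m_0\theta+\Gamma$. Choose an even $K\in\N$ with $K\theta\in\Gamma$ and $K\hi\in K_1\Z$. The points $m\theta$ with $m\in m_0+K\N$ are dense in $\Omega$, and remain so if we keep only large $m$. Each coordinate $\varphi_a$ is a nontrivial character of $\Gamma$, because $\theta_a$ is irrational. Thus for $l\in\Z$ the set
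$$W_l=\{\varphi\in\Omega\mid\varphi_a+l\theta_a=0\ \hbox{for some }a\}$$
is a finite union of translated subtori of codimension one.

Off $W_0$, the function $\psi$ is locally affine, and on a dense subset it takes values in $\Z-m_0\hi$. So it is locally constant on $\Omega\setminus W_0$. Its mean over $\Omega$ is zero, since each $\varphi_a$ is uniformly distributed. As $m_0\theta\notin W_0$ and $\psi(m_0\theta)\ne0$, it is not constant on $\Omega\setminus W_0$.

{\bf Step 2.} {\it For $l\ne0$, the set $W_0\cap W_l$ has codimension at least two.} Otherwise we have $\varphi_a=0$ and $\varphi_b=-l\theta_b$ on a translated subtorus $W$ of codimension one, for some $a$ and $b$. The two characters are then dependent, so $u\varphi_a=v\varphi_b$ on $\Gamma$ for some nonzero integers $u,v$. Evaluating at $K\theta$ shows that $u\theta_a-v\theta_b$ is rational.

On $\Omega$, the function $u\varphi_a-v\varphi_b$ therefore has the rational value $m_0(u\theta_a-v\theta_b)$. On $W$ it has the irrational value $vl\theta_b$. This is a contradiction.

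{\bf Step 3.} {\it A jump of a single index.} Fix $L\ge(2n-2)/\hi$. By Step 2, $\Omega$ stays connected after we remove the sets $W_0\cap W_l$ with $0<|l|\le L$. So by Step 1 there is $\varphi^*\in W_0$, lying in none of these $W_l$, such that $\psi$ is not constant on $U\setminus W_0$ for any neighbourhood $U$ of $\varphi^*$.

Choose large $k,k'\in m_0+K\N$ with $k\theta$ and $k'\theta$ close to $\varphi^*$ and $\psi(k\theta)\ne\psi(k'\theta)$. Put $h=(k-k')\hi\in K_1\Z$. The number
$$\mu(y^{k+l})-\mu(y^{k'+l})-h=\psi(k\theta+l\theta)-\psi(k'\theta+l\theta)$$
is an integer. It is nonzero for $l=0$. For $0<|l|\le L$ it is zero, because $\psi$ is continuous at $\varphi^*+l\theta$.

Let $j=\mu(y^k)$, so that $j-h=k'\hi+\psi(k\theta)$. By (\ref{mean}), each of the equations $\mu(y^{k+l})=j$ and $\mu(y^{k'+l})=j-h$ implies $|l|\le L$. They have the same solutions $l\ne0$, while $l=0$ solves only the first. The numbers $k$, $k'$ and $m_0$ have the same parity. Hence $y^k$ is good, and $y^{k+l}$ is good exactly when $y^{k'+l}$ is. We conclude that $M_j(y)=M_{j-h}(y)+1$, contrary to periodicity. \hb

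\pf{Proof of Theorem 1.1.} If $\Sg$ is non-degenerate, Proposition 3.3 and Lemma 4.1 give two non-linear closed characteristics with the same ratio $\rho$. Each has $r\ge1$ in (\ref{iter}), and hence a multiplier $e^{2\pi\sqrt{-1}\theta}$ with $\theta$ irrational. This proves (ii).

If all closed characteristics were hyperbolic, then $\Sg$ would be non-degenerate, contrary to (ii). This proves (i). \hb

The remaining two proofs use an elementary observation. Let $F$ be a finite set of positive numbers. Then every sufficiently small $\ep>0$ has the following property:
\begin{equation}\label{arith}
a,b\in F,\quad k,k'\in\Z,\quad 0<|ka-k'b|<2\ep\quad\Longrightarrow\quad a/b\ \hbox{is irrational}.
\end{equation}
Indeed, $\Z a+\Z b$ is discrete when $a/b$ is rational.

\medskip

\pf{Proof of Theorem 1.2.} Take $\rho$ and the iterates $y_j^{m_j}$ from Proposition 5.3. Let $F$ be the finite set of the numbers $\hi(y_j)$. The pinching condition gives
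$$\hi(y_j)=\rho A(y_j)\ge\frac{2nd^2}{R^2}>2n-2.$$
Choose $\ep\in(0,1)$ satisfying (\ref{arith}) and $\min F>2n-2+2\ep$. By simultaneous approximation, there are a large even $h$ and integers $k_a$ with $|k_aa-h|<\ep$ for all $a\in F$.

Consider the $n$ values of $j$ for which $|n-1+2j-h|\le n-1$. For each of them, put $a=\hi(y_j)$. Proposition 5.3(iii) and (\ref{ell}) give $|m_ja-h|\le2n-2$. Hence $|m_j-k_a|\,a<2n-2+\ep<a$, so $m_j=k_a$ and
\begin{equation}\label{near}
|m_j\hi(y_j)-h|<\ep.
\end{equation}

The $n$ numbers $m_j\hi(y_j)=\rho\,m_jA(y_j)$ are distinct by Proposition 5.3(ii). By (\ref{arith}), the corresponding mean indices have pairwise irrational ratios. In particular these $y_j$ are distinct, and at most one of their mean indices is rational.

For the two extreme values of $j$ we have $n-1+2j=h\pm(n-1)$. Then Proposition 5.3(iii), (\ref{ell}) and (\ref{near}) give $e(y_j)>n-1-\ep$. So $e(y_j)=n-1$, and both closed characteristics are elliptic. \hb

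\pf{Proof of Theorem 1.3.} Dynamical convexity makes all mean indices positive. Let $F$ be the set of them, and choose $\ep$ satisfying (\ref{arith}). Proposition 5.4 gives iterates $y_1^{k_1},\dots,y_n^{k_n}$ for which the numbers $k_j\hi(y_j)$ are distinct and lie within $\ep$ of $h$. By (\ref{arith}), the $\hi(y_j)$ have pairwise irrational ratios. At most one of them is therefore rational. \hb

\section{Appendix}

We collect here the known results used above. The first follows from Long's normal forms and iteration formulae \cite[Theorems 1.8.10, 8.3.1 and 10.1.2]{Lon}. Part (i) is written out in this form in \cite[Section 2]{FaZ}.

\st{Theorem 5.1.}{Let $\Sg\in\H_{st}(2n)$ and $y\in\T(\Sg)$.

(i) Suppose that $\Sg$ is non-degenerate. Then there are $r\le n-1$ irrational numbers $\theta_a=\theta_a(y)\in(0,1)$ such that each $e^{2\pi\sqrt{-1}\theta_a}$ is a Floquet multiplier of $y$ and
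\begin{equation}\label{iter}
\mu(y^m)=m\hi(y)+\sum_{a=1}^r(1-2\{m\theta_a\}),\qquad m\in\N.
\end{equation}
In particular,
\begin{equation}\label{mean}
|\mu(y^m)-m\hi(y)|\le n-1.
\end{equation}
The odd iterates of $y$ are good, and the even iterates are either all good or all bad.

(ii) In general, let $2e(y)\le2n-2$ be the number of transverse multipliers on the unit circle, counted with multiplicity. Let $\nu(y,m)$ be the Maslov-type nullity of $y^m$. Then
\begin{equation}\label{ell}
m\hi(y)-e(y)\le i(y,m)+1\le i(y,m)+\nu(y,m)\le m\hi(y)+e(y).
\end{equation}}

The next theorem is classical Smith--Borel theory \cite[Chapter VII]{Bre}.

\st{Theorem 5.2.}{Let $S^1$ act on a compact $C^1$ manifold $Y$ with boundary, and let $G=\Z_p\subset S^1$.

(i) $\dim H^*(Y^G)\le\dim H^*(Y)$.

(ii) If equality holds, then $H_G^*(Y)\cong H^*(Y)\otimes H^*(BG)$ as graded vector spaces, and the restriction $H^*_G(Y)\to H^*_G(Y^G)$ is injective.

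(iii) For a pair $(Y,Y')$ of such spaces, $H^G_k(Y^G,Y'^G)\to H^G_k(Y,Y')$ is an isomorphism for all large $k$.}

The following summarizes the Ekeland--Hofer theory of Duan and Liu. See \cite[Proposition 3.5, (3.18), Corollary 3.6 and Theorem 3.10]{DuL}, and the proofs of Proposition 3.4 and Theorem 3.12 there.

\st{Proposition 5.3.}{Let $\Sg\in\H_{st}(2n)$ and $^\#\T(\Sg)<+\infty$. Every closed characteristic has action at least $\pi d^2$. There are $\rho\ge2n/(\pi R^2)$ and iterates $y_j^{m_j}$, $j\in\N$, with $y_j\in\T(\Sg)$, such that

(i) $\hi(y_j)=\rho A(y_j)$;

(ii) $m_jA(y_j)$ is strictly increasing in $j$;

(iii) $i(y_j,m_j)+1\le n-1+2j\le i(y_j,m_j)+\nu(y_j,m_j)$.}

The last statement is contained in \cite[Corollary D, Theorem E and Section 4.1.1]{CGG1}. See also the proof of \cite[Theorem D]{CGG3}. An iterate is called visible if its local symplectic homology with rational coefficients is nonzero.

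\st{Proposition 5.4.}{Let $\Sg\in\H_{st}(2n)$ be smooth and dynamically convex, with $^\#\T(\Sg)<+\infty$. Distinct visible iterates have distinct actions, and $\rho(y)$ is the same for all visible iterates $y^m$. For every $\ep>0$ there are an integer $h$, distinct $y_1,\dots,y_n\in\T(\Sg)$, and visible iterates $y_j^{k_j}$ with $|k_j\hi(y_j)-h|<\ep$.}

\end{document}
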